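\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bQp}{\overline{\mathbb{Q}}_p}
\newcommand{\bZp}{\overline{\mathbb{Z}}_p}
\newcommand{\bFp}{\overline{\mathbb{F}}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\tr}{tr}
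\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title{Potential automorphy of all odd mod $p$ $\GSpin_{2n+1}$-valued Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F^+$ be a totally real field, let $n\ge2$, and let $p$ be any prime. We show that every continuous representation $\Gamma_{F^+}\to\GSpin_{2n+1}(\bFp)$, assumed odd when $p>2$, arises over some totally real extension from a cuspidal automorphic representation of $\GSp_{2n}$. Patrikis and Tang proved this for $p\ge 2n+4$ under an irreducibility hypothesis. The one hypothesis that remains is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $F^+$ be a totally real field with absolute Galois group $\Gamma_{F^+}$, and let $n\ge2$. Consider a cuspidal automorphic representation $\tilde\pi$ of $\GSp_{2n}(\mathbb A_{F^+})$ that is L-cohomological and has a twist of the Steinberg representation as one of its local components. Kret and Shin (\cite[Theorem A]{ks}) attach to $\tilde\pi$ a Galois representation
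\[
r_{\tilde\pi,\iota}\colon\Gamma_{F^+}\to\GSpin_{2n+1}(\bQp).
\]
In the spirit of Serre's conjecture, one would like to know which mod $p$ representations are reductions of these, at least after a totally real extension of $F^+$. Since $r_{\tilde\pi,\iota}$ is odd (\cite[Theorem A(iv)]{ks}), its reduction is odd when $p>2$. We will show that this is the only restriction, and that for $p=2$ there is none.

The closest earlier result is due to Patrikis and Tang (\cite[Theorem 1.1]{pt}). They prove potential automorphy of an odd $\bar r\colon\Gamma_{F^+}\to\GSpin_{2n+1}(\bFp)$ when $p\ge2n+4$ and the $(2n+1)$-dimensional representation $\std(\bar r)$ is irreducible on $\Gamma_{F^+(\mu_p)}$. Both conditions come from applying the automorphy lifting machinery of \cite{blggt} at the prime $p$. For $p=2$ the second one never holds, because $\std$ is itself reducible. Results with no condition on the image are known for other groups: see \cite[Theorem 3.1.2]{blggt} for symplectic representations in odd characteristic, and \cite{qian} for $\GL_n$ over CM fields. These use the Dwork family, following \cite{hsbt}; see also \cite{bl} for odd rank. They do not provide the self-dual form on $\GL_{2n+1}$ that is needed here. Our main result is the following.

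\begin{thm}[See \S\ref{sec:main}]\label{main}
Let $p$ be any prime, and let $\bar r\colon\Gamma_{F^+}\to\GSpin_{2n+1}(\bFp)$ be a continuous representation. If $p>2$, assume that $\bar r$ is odd. Fix a finite extension $F^{\mr{avoid}}/F^+$ and a non-empty finite set $\Sigma$ of finite places of $F^+$. Then there are a finite totally real Galois extension $L^+/F^+$, linearly disjoint from $F^{\mr{avoid}}$, and a cuspidal automorphic representation $\tilde\pi$ of $\GSp_{2n}(\mathbb A_{L^+})$ such that:
\begin{itemize}
\item $\tilde\pi$ is L-cohomological, and is a twist of the Steinberg representation at every place above $\Sigma$.
\item Some conjugate of $r_{\tilde\pi,\iota}$ takes values in $\GSpin_{2n+1}(\bZp)$ and reduces to $\bar r|_{\Gamma_{L^+}}$.
\end{itemize}
\end{thm}

We stress that $\bar r$ need not be semisimple, and that we recover $\bar r$ itself. The set $\Sigma$ may contain the places above $p$.

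For odd $p$ the proof is short. We realize the projection of $\bar r$ to $\SO_{2n+1}$ in a fibre of a hypergeometric family with orthogonal monodromy, and apply a potential automorphy theorem to the compatible system of that fibre. This case does not use \S\ref{sec:lifting} or \S\ref{sec:close}.

For $p=2$ we know of no suitable orthogonal family with large enough residual monodromy (compare \cite{yam}), and we argue in three steps. In \S\ref{sec:lifting} we lift the residual representation, over a totally real extension, to an $\SO_{2n+1}$-valued representation $y$ with open image. This adapts the relative deformation theory of Fakhruddin, Khare and Patrikis (\cite{fkp}), with constants that do not depend on the field. In \S\ref{sec:close} we show that $y$ is automorphic once it is congruent modulo $2^N$ to a conjugate self-dual automorphic representation with the same local types, where $N$ depends only on the images of $y$ and of the cyclotomic character. The idea of such a theorem is due to Thorne (\cite{thorne}), who proved one for $\GL_2$. We prove the version we need using the vanishing theorem of Newton and Thorne (\cite{nt}). Finally, in \S\ref{sec:two} we find the approximation in a hypergeometric family with monodromy $\SL_{2n+1}$. This requires a ramified coefficient ring, a computation with dyadic lattices to find real points, and control of the parameter at every finite place. Families with prescribed unipotent monodromy are used for related purposes in \cite{acampo}.

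The passage from $\GL_{2n+1}$ to $\GSp_{2n}$ is taken from \cite{pt}. Like \cite{pt} and \cite{ks}, it depends on Arthur's classification (\cite{arthur}). Our theorem concerns only the mod $p$ problem: we make no claim about the hypotheses of the $p$-adic theorem \cite[Theorem 1.2]{pt}.

\section{Notation and Conventions}\label{sec:notation}

For a place $v$ of a number field, $\Gamma_v\supset I_v$ are the decomposition and inertia groups, $\mr{Fr}_v$ is an arithmetic Frobenius, $q_v$ is the size of the residue field, and $c_v$ is complex conjugation if $v$ is real. The $p$-adic cyclotomic character is $\kappa$, and $\iota\colon\mathbb C\xrightarrow{\sim}\bQp$ is fixed. We let $E/\Q_p$ be a finite extension with ring of integers $\cO$ and residue field $\F$. For an $\cO$-module $V$ we put $V_k=V/p^kV$ and write $\len V$ for its length. All representations are continuous.

Put $m=2n+1$. Let $G=\SO_m$ be the split group over $\Z$ attached to the form $x_0^2+\sum_{a=1}^nx_ax_{-a}$, with Lie algebra $\mf g$, diagonal torus $T$, and upper triangular nilradical $\mf n$. Let $\rho^\vee(z)=\mr{diag}(z^n,\dots,z^{-n})$, let $\alpha$ be the short simple root, and let $P\colon\GSpin_m\to G$ be the projection. An involution in $G$ over a field of characteristic other than $2$ is \emph{odd} if its eigenspaces have dimensions $n$ and $n+1$; equivalently, its fixed space in $\mf g$ has dimension $\dim\mf n$. We call $\bar r$ odd if every $P(\bar r(c_v))$ is odd.

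Let $v$ be a finite place. If $v\nmid p$, let $\xi\colon\Gamma_v\to\Z_p(1)$ be the Kummer cocycle of a uniformizer. Any $\rho\colon\Gamma_v\to\SL_m(\bQp)$ is then given on an open subgroup by
\begin{equation}\label{XY}
\rho(\sigma)=\exp(\xi(\sigma)X)\exp(\log\kappa(\sigma)\,Y),\qquad [Y,X]=X.
\end{equation}
We use three \emph{types}, which depend only on the restriction of $\rho$ to an open subgroup and are not mutually exclusive.
\begin{itemize}
\item Type $\St$ (any finite $v$): on an open subgroup, $\rho$ is conjugate to an upper triangular representation with diagonal $\rho^\vee\circ\kappa$.
\item Type $\sh$ ($v\nmid p$): $X$ is a multiple, possibly zero, of a nilpotent $X'$ of Jordan type $(3,1,\dots,1)$ with $[Y,X']=X'$.
\item Type $\ur$ ($v\nmid p$): $X=0$.
\end{itemize}

\begin{lem}\label{affine}
For the groups $G$ and $\SL_m$ over $E$, the upper triangular representations of $\Gamma_v$ with diagonal $\rho^\vee\circ\kappa$ are parametrized by an affine space. For $G$, its tangent space at $\rho^\vee\circ\kappa$ is $Z^1(\Gamma_v,\mf n_E)$.
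\end{lem}
\begin{proof}
Build the representation one root height at a time. At height $a$ the choices form a torsor under a sum of copies of $Z^1(\Gamma_v,E(a))$. There is no obstruction at height $1$, and $H^2(\Gamma_v,E(a))=0$ for $a\ge2$.
\end{proof}

Let $L$ be a CM or totally real field. We call $\rho\colon\Gamma_L\to\SL_m(\bQp)$ \emph{automorphic} if $\rho\cong r_{\Pi,\iota}$ for a conjugate self-dual cuspidal representation $\Pi$ of $\GL_m(\mathbb A_L)$ with the infinitesimal character of the trivial representation. As in \cite{pt}, $r_{\Pi,\iota}$ is normalized to be conjugate self-dual, so its Hodge--Tate weights are $-n,\dots,n$. At each finite place its Weil--Deligne representation is pure and corresponds to $\Pi_v$ (\cite[Theorem 2.1.1]{blggt}, \cite{car}). Hence $\rho$ has type $\St$ at $v$ if and only if $\Pi_v$ is a twist of the Steinberg representation; for $v|p$ this also uses weak admissibility. Automorphy is invariant under solvable CM or totally real base change, as long as $\rho$ stays irreducible (\cite[Lemma 2.2.2]{blggt}).

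We will build a tower of totally real fields $L^+$, all Galois over $F^+$. We say that something can be achieved by an \emph{admissible extension} of $L^+$ if, for every finite $L^{\mr{avoid}}/L^+$, it can be achieved over a finite totally real extension of $L^+$ that is Galois over $F^+$ and linearly disjoint from $L^{\mr{avoid}}$ over $L^+$. We usually keep the name $L^+$ for the extension. A compact $p$-adic Lie group has open Frattini subgroup, so admissible extensions can be chosen to preserve the image of a given $p$-adic representation.

\begin{thm}[Moret-Bailly]\label{MB}
Let $X/L^+$ be smooth and geometrically connected, let $S$ be a finite set of places of $L^+$ containing the infinite ones, and let $\Omega_v\subset X(L^+_v)$ be non-empty and open for $v\in S$.
\begin{enumerate}
\item \textup{(\cite[Proposition 3.1.1]{blggt})} If $S$ is stable under $\Gal(L^+/F^+)$, there is an admissible extension, split completely at $S$, over which $X$ has a point lying in $\Omega_v$ at all places above each $v\in S$. One may also require that the completions above finitely many places outside $S$ contain prescribed finite extensions.
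\item \textup{(\cite[Th\'eor\`eme 1.3]{mb})} Let $v'\notin S$, and let $R\subset L^+$ be the ring of elements integral outside $S\cup\{v'\}$. Suppose $X$ is the generic fibre of an integral separated scheme of finite type that surjects onto $\mr{Spec}\,R$. Then over some finite extension split completely at $S$ there is a point that is integral over $R$ and lies in $\Omega_v$ at all places above each $v\in S$.
\end{enumerate}
\end{thm}

\section{A lifting theorem}\label{sec:lifting}

In this section $p$ is arbitrary. Our goal is the following statement.

\begin{thm}\label{lifting}
Let $L^+/F^+$ be totally real and Galois, and let $\bar\rho\colon\Gamma_{L^+}\to G(\F)$ be a representation. For each real place $v$, suppose given an odd involution $y_v\in G(\cO)$ lifting $\bar\rho(c_v)$. Let $\Sigma_\St$ and $\Sigma_\sh$ be disjoint finite sets of finite places of $F^+$, with $\Sigma_\St$ containing the places above $p$. After an admissible extension, $\bar\rho$ has a finitely ramified lift $y\colon\Gamma_{L^+}\to G(\cO)$ with open image such that:
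\begin{itemize}
\item $y(c_w)$ is $G(\cO)$-conjugate to $y_v$ for each real place $w$ above $v$.
\item $y$ has type $\St$ above $\Sigma_\St$.
\item $y$ has type $\sh$ above $\Sigma_\sh$, and at every other place not above $\Sigma_\St$ where it ramifies.
\end{itemize}
\end{thm}

We first prove two lemmas, which will be used again in \S\ref{sec:close}. We write $\ord$ for the order of an element of an abelian group.

\begin{lem}\label{cheb}
Let $U\subset G(\cO)\times\Z_p^\times$ be an open subgroup. Let $V$ and $V'$ be $G(\cO)$-stable lattices in algebraic representations of $G_E$ without invariants, equipped with linear forms $\lambda$ and $\lambda'$ that vanish on no non-zero subrepresentation. There is a constant $c$ with the following property. Let $\Gamma$ be profinite, let $M\le N\le\infty$ with $M$ finite, and let $\theta\colon\Gamma\to G(\cO/p^N)\times\Z_p^\times$ have image containing the image of $U$. Let $\phi\in Z^1(\Gamma,V_M)$ and $\psi\in Z^1(\Gamma,V'_M(1))$, the twist being by the second component of $\theta$. Then every coset of $\ker\theta$ contains an element $\sigma$ with
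\[
\ord\lambda(\phi(\sigma))\ge p^{-c}\ord[\phi],\qquad \ord\lambda'(\psi(\sigma))\ge p^{-c}\ord[\psi].
\]
\end{lem}
\begin{proof}
Put $V''=V\oplus V'(1)$. By \cite{lazard} and Whitehead's lemma, $H^1(U,V'')$ is finite and $H^2(U,V'')$ is finitely generated. So $H^1(U,V''_M)$ is bounded independently of $M$. The preimage of $U$ has bounded index in $\Gamma$. By inflation-restriction, the kernel of restriction from $\Gamma$ to $\ker\theta$ is therefore killed by a bounded power of $p$.

The image $D$ of $\ker\theta$ under $(\phi,\psi)$ is a $\Z_p[U]$-submodule of $V''_M$. Using an element $(1,u)\in U$ with $u\ne1$, we see that $D$ contains $u-1$ times each of its two projections. By Zariski density, the $U$-translates of $\lambda$ span a submodule of finite index in the dual of $V$, and likewise for $\lambda'$. Thus $D$ contains elements $(w,0)$ and $(0,w')$ for which $\lambda(w)$ and $\lambda'(w')$ satisfy the required inequalities. Multiplying $\sigma$ on the left by elements of $\ker\theta$ changes $(\phi(\sigma),\psi(\sigma))$ by arbitrary elements of $D$. We add $(w,0)$ and $(0,w')$ as needed.
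\end{proof}

The next lemma is a form of the lifting argument of \cite{fkp}. Let $H$ be a smooth affine group over $\cO$ with Lie algebra $\mf h$, let $A$ be a finite flat local $\cO$-algebra, and let $I\subset A$ be an ideal, possibly $A$ itself. Put $H^{(k)}=\ker(H(A)\to H(A/p^kI))$. For $k\ge M$ we identify $\mf h_M\otimes I$ with $H^{(k)}/H^{(k+M)}$ by $z\mapsto1+p^kz$. Let $S$ be a finite set of places of $L^+$ containing those above $p$ and $\infty$, and let $\Gamma_S$ be the Galois group of the maximal extension unramified outside $S$.

\begin{lem}\label{hensel}
Let $2M\le N<J-M$, where $J$ may be $\infty$. Let $\rho\colon\Gamma_S\to H(A/p^NI)$ be a homomorphism whose reduction modulo $p^M$ takes values in $H(\cO/p^M)$. For $v\in S$, suppose given a submodule $Z_v\subset Z^1(\Gamma_v,\mf h_M)$ and a closed set $\mc D_v$ of homomorphisms $\Gamma_v\to H(A/p^JI)$, all congruent to $\rho$ modulo $p^{N-M}I$. Assume:
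\begin{enumerate}
\item $\mc D_v$ contains a lift of $\rho|_{\Gamma_v}$ and is stable under conjugation by $H^{(N-M)}$.
\item If $\sigma\in\mc D_v$, $z\in Z_v\otimes I$ and $N-M\le k\le J-M$, then some member of $\mc D_v$ is congruent to $(1+p^kz)\sigma$ modulo $p^{k+M}I$.
\item $p^{M-1}$ kills the group $\Sel^*$ of classes in $H^1(\Gamma_S,\mf h^*_M(1))$ that are orthogonal to every $Z_v$.
\end{enumerate}
Then there is a homomorphism $\Gamma_S\to H(A/p^{J-M}I)$, congruent to $\rho$ modulo $p^{N-M}I$, whose restriction to each $\Gamma_v$ is the reduction of a member of $\mc D_v$.
\end{lem}
\begin{proof}
Let $H^2_c(\mf h_M)$ be the second cohomology of the mapping fibre of $C^\bullet(\Gamma_S,\mf h_M)\to\bigoplus_{v\in S}C^\bullet(\Gamma_v,\mf h_M)$. By Poitou--Tate duality it is dual to $H^1(\Gamma_S,\mf h_M^*(1))$, and the image of $\bigoplus Z_v$ in it is the annihilator of $\Sel^*$. By (3), this image contains $p^{M-1}H^2_c(\mf h_M)$.

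Suppose that $N\le k<J-M$, and that we have a homomorphism $\rho_k$ modulo $p^kI$ whose local restrictions lift to $\sigma_v\in\mc D_v$. Consider the problem of lifting $\rho_k$ modulo $p^{k+M}I$ with local restrictions $H^{(k)}$-conjugate to the $\sigma_v$. The obstruction is a class $o\in H^2_c(\mf h_M)\otimes I$. It is represented by the $2$-cocycle of a set-theoretic lift together with the $1$-cochains comparing that lift with the $\sigma_v$. Using the same set-theoretic lift, we see that $p^{M-1}o$ is the obstruction to the same problem for lifting $\rho_k\bmod p^{k+1-M}I$ to level $p^{k+1}I$.

Now $p^{M-1}o$ comes from $\bigoplus Z_v\otimes I$, so by (2) we can modify the $\sigma_v$ to make this second obstruction vanish. We obtain $\rho_{k+1}$, congruent to $\rho_k$ modulo $p^{k+1-M}I$, whose local restrictions again lift to $\mc D_v$. The lemma follows by induction, passing to the limit if $J=\infty$.
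\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
Let $S$ be the set of places above $\Sigma_\St\cup\Sigma_\sh$ and $\infty$. After an admissible extension, $\bar\rho$ is unramified at all finite places, and both $\bar\rho$ and $\kappa\bmod p$ are trivial at the finite places of $S$. At these places put $y_v=\rho^\vee\circ\kappa$.

\emph{Local conditions.} For $v\in S$ we consider the following family of representations through $y_v$.
\begin{itemize}
\item For $v$ real, the conjugates of $y_v$.
\item Above $\Sigma_\St$, the conjugates of the representations in Lemma \ref{affine}.
\item Above $\Sigma_\sh$, the conjugates of $u_\alpha(a\xi)\cdot(\rho^\vee\circ\kappa)\cdot\chi$. Here $u_\alpha$ is the root subgroup, $a$ is a scalar, and $\chi$ is an unramified homomorphism to $\ker\alpha\subset T$. These have type $\sh$.
\end{itemize}
After rescaling the parameters, each family is given near $y_v$ by a homomorphism $y_v(z)\colon\Gamma_v\to G(\cO[[z_1,\dots,z_s]])$ with $y_v(0)=y_v$. Let $Z_v\subset Z^1(\Gamma_v,\mf g)$ be the saturation of the span of its partial derivatives at $0$. It contains the coboundaries, and $Z_v/p^k$ injects into $Z^1(\Gamma_v,\mf g_k)$ for every $k$.

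Put $d_v=[L^+_v:\Q_p]$ if $v|p$, and $d_v=0$ at other finite places. For $a\ge 2$ the space $Z^1(\Gamma_v,E(a))$ has dimension $1+d_v$, and for $a=1$ it has dimension $2+d_v$. It follows that $Z_v$ has rank $\dim\mf g+d_v\dim\mf n$ at finite places. At real places it has rank $\dim\mf g-\dim\mf n$, by oddness. Hence
\begin{equation}\label{balance}
\sum_{v\in S}(\operatorname{rank}Z_v-\dim\mf g)=0.
\end{equation}
Suppose that $p^{c_1}Z_v$ lies in the span of the partial derivatives. Given $M$ and $N\ge2M+2c_1$, let $\mc D_v$ consist of those $gy_v(z)g^{-1}$, with $z\equiv0\bmod p^{M+c_1}$ and $g\equiv1\bmod p^M$, that are congruent to $y_v$ modulo $p^{N-M}$. By Taylor's formula, $\mc D_v$ and $Z_v/p^M$ satisfy (2) of Lemma \ref{hensel} for $A=I=\cO$ and $J=\infty$.

\emph{A lift modulo $p^N$.} Let $G_1=\ker(G(\cO)\to G(\F))$. We claim that for every $N$ there is an admissible extension, split at $S$, over which $\bar\rho$ has a lift $\rho_N$ to $\Delta=G(\cO/p^N)$ with these properties: it is unramified outside $S$, it is conjugate to $y_v\bmod p^N$ above each $v\in S$, and its image contains the image $\Delta_1$ of $G_1$.

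Let $Y$ be the open subset of a faithful linear representation of $\Delta$ on which $\Delta$ acts freely, and let $X$ be the twist of $Y/\Delta_1$ by $\bar\rho$. A point of $X$ over a field gives a lift of $\bar\rho$ to $\Delta$, up to $\Delta_1$-conjugacy. Every lift arises in this way, by Hilbert's Theorem 90, and over a local field the lift is a locally constant function of the point. Apply Theorem \ref{MB}(1) with the prescribed lifts at $S$. At finitely many further places where $\bar\rho$ is trivial, prescribe unramified lifts whose Frobenius values run through $\Delta_1$. The image then meets every conjugacy class of $\Delta_1$, so it contains $\Delta_1$. A second admissible extension, split at $S$, removes the ramification outside $S$. This proves the claim. We conjugate the local families so that they pass through lifts of $\rho_N|_{\Gamma_v}$.

We may assume that the image $C$ of $\kappa$ has not changed. Let $G_2$ be the closed commutator subgroup of $G_1$, which is open. The image of $(\rho_N,\kappa)$ contains that of $G_2\times1$, hence that of $U=G_2\times C^{[G(\cO):G_2]}$. The group $U$ and the local families do not depend on $N$. All constants below are therefore independent of $N$ and of the field.

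\emph{Auxiliary places.} Fix $u\in\Z_p^\times$ of infinite order with $(\rho^\vee(u),u)\in U$. Call $v\notin S$ \emph{auxiliary} if $q_v\equiv u\bmod p^N$ and $\rho_N(\mr{Fr}_v)=\rho^\vee(u)$. At such a place we use the third family above. For $N$ large, the constant $c_1$ can be chosen in terms of $u$ alone. Let $\lambda\colon\mf g\to\cO$ be the projection to $\mr{Lie}\,T$ followed by $d\alpha$, and let $\lambda'\colon\mf g^*\to\cO$ be evaluation at a generator of $\mf g_\alpha$. Then
\[
Z_v/p^k=\{\phi\in Z^1(\Gamma_v,\mf g_k):\ \phi(I_v)\subset\mf g_\alpha/p^k,\ \lambda(\phi(\mr{Fr}_v))=0\}.
\]
For a finite set $Q$ of auxiliary places and $k\le M$, let $\Sel_k\subset H^1(\Gamma_{S\cup Q},\mf g_k)$ be the Selmer group defined by the $Z_v$, and let $\Sel_k^*$ be the dual Selmer group. Let $c_0$ bound the lengths of the $U$-invariants of all $\mf g_k$ and $\mf g_k^*(1)$. The Greenberg--Wiles formula and \eqref{balance} give
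\[
|\len\Sel_k-\len\Sel^*_k|\le c_0.
\]

We claim that if $p^k$ kills $\Sel_M$, then $p^{k+4c_0}$ kills $\Sel_M^*$. Let $\phi$ represent a class in $\Sel_M$, and write $p^k\phi=\partial w$. Then $w\bmod p^k$ is invariant. So on a submodule of colength at most $c_0$ we can change $\phi$ by a coboundary to get $p^k\phi=0$. Since the $Z_v$ are saturated, such a $\phi$ comes from $\Sel_k$. Thus $\len\Sel_M\le\len\Sel_k+c_0$, and so $\len\Sel_M^*\le\len\Sel_k^*+3c_0$. The natural map $\Sel^*_k\to\Sel^*_M$ has kernel of length at most $c_0$, so its cokernel has length at most $4c_0$. The claim follows.

Put $c_2=c+4c_0+1$, with $c$ from Lemma \ref{cheb}. Fix $M>2c_2$, and then fix $N$ large. Suppose that some $\psi\in\Sel_M^*$ is not killed by $p^{M-1}$. By the claim, some $\phi\in\Sel_M$ is not killed by $p^{M-1-4c_0}$. By Lemma \ref{cheb} and the Chebotarev density theorem, there is an auxiliary place $v\notin Q$ such that $\lambda(\phi(\mr{Fr}_v))$ and $\lambda'(\psi(\mr{Fr}_v))$ both divide $p^{c_2}$.

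Now add $v$ to $Q$. The classes in the new Selmer group that are unramified at $v$ form a submodule of the old one, of colength at least $\len(\cO/p^{M-c_2})$. Global reciprocity against $\psi$ shows that the ramification at $v$ of any class in the new group is killed by $p^{c_2}$. So the ramified classes contribute length at most $\len(\cO/p^{c_2})$. Therefore $\len\Sel_M$ has strictly decreased.

After finitely many steps $p^{M-1}$ kills $\Sel_M^*$. Lemma \ref{hensel} then gives a lift $y\equiv\rho_N\bmod p^{N-M}$ lying in our local families. Its image contains $G_1$, provided that $N-M$ was taken large.
\end{proof}

\section{Automorphy of close approximations}\label{sec:close}

In this section $p=2$ and $\cO=W[i]$, where $W=W(\F)$ and $i^2=-1$. Put $\varpi=1+i$. Let $\beta$ be the bilinear form of our quadratic form, so that $\beta(e_0,e_0)=2$ and $\beta(e_a,e_{-a})=1$ for $a\neq0$. The lattice
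\[
\Lambda=\cO^m+\varpi(\cO^m)^\vee=\cO\varpi^{-1}e_0\oplus\bigoplus_{a\ne0}\cO e_a
\]
is unimodular and $G(\cO)$-stable. Put $H=\SL(\Lambda)\rtimes\{1,\jmath\}$, where $\jmath$ acts as the inverse of the $\beta$-adjoint. Given an imaginary CM field $L$ and $y\colon\Gamma_{L^+}\to G(\cO)$, define $y^\sharp\colon\Gamma_{L^+}\to H(\cO)$ to be $y$ on $\Gamma_L$ and $y\cdot\jmath$ off $\Gamma_L$.

\begin{thm}\label{close}
For each open subgroup $U\subset G(\cO)\times\Z_p^\times$ there is an integer $N=N(U)$ with the following property. Let $L$ be an imaginary CM field, and let $y\colon\Gamma_{L^+}\to G(\cO)$ and $x\colon\Gamma_{L^+}\to H(\cO)$ be finitely ramified. Assume:
\begin{itemize}
\item $(y,\kappa)(\Gamma_L)\supset U$, and $x\equiv y^\sharp\bmod p^N$.
\item $x|_{\Gamma_L}$ is automorphic.
\item At each finite place $x$ and $y$ have a type in common, and above $p$ both have type $\St$.
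\end{itemize}
Then $y|_{\Gamma_L}$ is automorphic.
\end{thm}

We will use the following consequence of \cite[Theorem A]{nt}. If $\Pi$ is regular algebraic, conjugate self-dual and cuspidal, and some component of $\Pi$ is a twist of the Steinberg representation, then $H^1_f(L^+,\mr{ad}\,r_{\Pi,\iota})=0$. By genericity $H^1_f=H^1_g$ at every place. So $r_{\Pi,\iota}$, which is irreducible, has no non-trivial first-order deformation that is finitely ramified, conjugate self-dual and de Rham.

\begin{proof}
Fix $\Phi_0\in T(\cO)$ with distinct eigenvalues, with $\Phi_0\equiv1\bmod4$ and $(\Phi_0,1)\in U$. Let $\mf h=\mf{sl}(\Lambda)$, and let $\mf a\subset\mf h$ be the diagonal subalgebra. As a representation of $G_E$, $\mf h_E$ is the sum of two distinct non-trivial irreducibles, and $\mf a$ contains an element with non-zero components in both. Let $c$ be the constant of Lemma \ref{cheb} for $\mf h^*$ and evaluation at this element. Put $M=c+2$. We take $N$ large in terms of $M$ and $\Phi_0$.

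\emph{Step 1: local paths.} Let $S_0$ be a finite set of finite places of $L^+$ containing those above $p$, those where $x$ or $y^\sharp$ ramifies, and at least one place prime to $p$. Let $E'/E$ be a large finite extension with ring of integers $\cO'$. For $v\in S_0$ we construct a homomorphism from an open subgroup of $\Gamma_v$ to $\SL_m(\cO'[[t]])$ that is trivial modulo $p^N$, equals $x$ at $t=0$, and equals $y$ at $t=p$.

Any two elements of $\SL_m(E')$ are values of one element of $\SL_m(E'[t])$, since they are products of elementary matrices. So we may conjugate $x$ and $y$ separately. In type $\St$, we join them by a line in the affine space of Lemma \ref{affine}. In the other types, we arrange that the two elements $X'$ agree (taking $X'=0$ in type $\ur$), and interpolate the pairs $(X,Y)$ of \eqref{XY} linearly. In every case the resulting family is integral, and trivial modulo $p^N$, on a small enough open subgroup.

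By \cite[Lemma 4.1.2]{cht}, there is a solvable totally real base change that preserves $(y,\kappa)(\Gamma_L)$, makes the places above $S_0$ split in $L$, and shrinks their decomposition groups into these open subgroups. It suffices to prove the theorem after this base change. The paths at the different places above $v$ are obtained by conjugating by elements of $H(\cO'[[t]])$ interpolating $x(\gamma)$ and $y^\sharp(\gamma)$. Let $S$ consist of the places above $S_0$ and the real places. At a real place we have $x(c_v)=b_0\jmath$ and $y^\sharp(c_v)=b_1\jmath$, with $b_0$ and $b_1$ self-adjoint. There we use the path $b_0+(t/p)(b_1-b_0)$, scaled to have determinant $1$; this is possible because $m$ is odd.

\emph{Step 2: global paths modulo $p^j$.} For large $j$ put
\[
A_j=\cO'[t]/\bigl(t(t-p)^j\bigr),\qquad I=t(t-p)A_j,\qquad B_j=A_j/p^j.
\]
The pair $(x,y^\sharp)$ defines a representation over $A_j/I$. It glues with the constant representation $x\bmod p^{N-1}$ to give $\rho\colon\Gamma_S\to H(A_j/p^{N-1}I)$, and the local paths lift $\rho$.

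Let $q$ be the number of classes $\psi\in H^1(\Gamma_S,\mf h_M^*(1))$ with $p^{M-1}\psi\ne0$. Their restrictions to $\Gamma_L$ are not killed by $p^c$. By Lemma \ref{cheb} and Chebotarev, for each $j$ there is a set $Q_j$ of $q$ places $v\notin S$, split in $L$, such that
\[
q_v\equiv1\bmod p^{j+M},\qquad y(\mr{Fr}_v)\equiv\Phi_0\bmod p^N,
\]
and such that each of these $\psi$ has $\psi(\mr{Fr}_v)|_{\mf a}\neq0$ for some $v\in Q_j$.

We apply Lemma \ref{hensel} to $\rho$ and $S\cup Q_j$, with $N-1$ in place of $N$ and with $J=j+M$. For $v\in S$, we take $Z_v=0$ and let $\mc D_v$ be the $H^{(N-1-M)}$-conjugacy class of the local path. For $v\in Q_j$, we take $Z_v=\{z:z(I_v)\subset\mf a_M\}$. We let $\mc D_v$ consist of the tame homomorphisms congruent to $\rho$ modulo $p^{N-1-M}I$ that send Frobenius and a tame generator to
\[
\Phi\in\SL_m(A_j),\qquad \exp\Bigl(\sum_{a=1}^{m-1}w_a\bigl(\Phi^a-\tfrac1m\tr\Phi^a\bigr)\Bigr)\quad\text{with }w_a\in p^{M+2}I.
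\]
Such a pair commutes, and so it satisfies the tame relation modulo $p^JI$. The traceless parts of the $\Phi_0^a$ span a submodule of finite index in $\mf a$, so condition (2) holds once $N$ is large in terms of $M$ and $\Phi_0$. A class orthogonal to $Z_v$ is unramified at $v$, and its value at $\mr{Fr}_v$ vanishes on $\mf a$. Thus condition (3) holds by the choice of $Q_j$.

We obtain $\rho_j\colon\Gamma_{S\cup Q_j}\to H(B_j)$, which specializes to $x\bmod p^j$ at $t=0$ and to $y^\sharp\bmod p^j$ at $t=p$. For $v\in Q_j$, Hensel's lemma shows that the eigenvalues of $\Phi$ lie in $A_j$; we order them by their proximity to those of $\Phi_0$. This gives characters $\chi_{v,1},\dots,\chi_{v,m}$ of the Weil group $W_v$ with values in $B_j^\times$, which are unramified modulo $t$ and modulo $t-p$. The determinant of $\rho_j|_{\Gamma_L}$, in the sense of \cite{chenevier}, satisfies the following relations.
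\begin{itemize}
\item[(R1)] It is conjugate self-dual.
\item[(R2)] For $v\in Q_j$, its restriction to $W_v$ is that of $\bigoplus_a\chi_{v,a}$.
\item[(R3)] For $w|p$, $\gamma\in\Gamma_L$ and $\sigma_n,\dots,\sigma_{-n}\in I_w$,
\[
\tr\bigl(\gamma\,(\sigma_n-\kappa^n(\sigma_n))\cdots(\sigma_{-n}-\kappa^{-n}(\sigma_{-n}))\bigr)=0.
\]
\end{itemize}

\emph{Step 3: automorphic forms.} We use the standard Taylor--Wiles setting, for which see \cite[\S\S3--4]{nt} and \cite{labesse}. Take the unitary group in $m$ variables for $L/L^+$ that is compact at infinity and quasi-split at all finite places. The cuspidal representation attached to $x$ descends to it. Fix a \emph{base level} that is hyperspecial outside $S$ and Iwahori above $p$. At the other finite places of $S$, take it small enough that the descent has fixed vectors and all arithmetic stabilizers are trivial.

Let $\Delta_j$ be the product, over $v\in Q_j$, of $m$ copies of the maximal $p$-quotient of the multiplicative group of the residue field. At $Q_j$, replace the base level by the kernel of the natural map from the product of the Iwahori subgroups to $\Delta_j$. The $\cO'$-valued forms of trivial weight and this level form a free $\cO'[\Delta_j]$-module. It carries the spherical Hecke operators at split places outside $S\cup Q_j$. At $v\in Q_j$ it also carries commuting operators defining characters $\chi_{v,a}$ of $W_v$, whose restrictions to inertia give the action of $\Delta_j$.

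Let $\mc H_j$ be the direct summand obtained by taking the ordinary part above $p$ and localizing at the maximal ideal given by the reduction of $x$ and by $\chi_{v,a}\equiv1$. It is free over $\cO'[\Delta_j]$, and the trace map identifies its coinvariants with $\mc H_j^{\Delta_j}$. Its Hecke algebra carries a determinant of $\Gamma_L$, unramified outside $S\cup Q_j$, satisfying (R1)--(R3). Here (R2) is local-global compatibility. Relation (R3) holds because the Galois representation of an ordinary form of this weight and level is semistable with equal Newton and Hodge polygons. It is therefore upper triangular, with diagonal $\rho^\vee\circ\kappa$ on inertia.

The representation attached to $x$ is ordinary, being Steinberg above $p$, and it is unramified at $Q_j$. So it gives an eigenvector $f_j\in\mc H_j^{\Delta_j}$, not divisible by a uniformizer, with the eigenvalues of $x(\mr{Fr}_v)$ ordered as in Step 2.

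\emph{Step 4: a bounded Jacobian.} Let $L_1/L$ be cut out by $x\bmod\varpi$. Let $\mc G_j$ be the Galois group over $L$ of the maximal pro-$p$ extension of $L_1$ unramified outside $S\cup Q_j$, and define $\mc G_0$ in the same way using $S$. Both of our determinants factor through $\mc G_j$ (\cite[Lemma 3.8]{chenevier}). The group $\mc G_j$ is generated by a fixed finite subset of $\Gamma_L$ and by tame generators at the places of $L_1$ above $Q_j$, whose number is bounded. So there are a free profinite group $\mf F$ of finite rank and surjections $\pi_j\colon\mf F\to\mc G_j$, all lifting one map $\pi_0\colon\mf F\to\mc G_0$.

The universal deformation ring of the residual determinant of $\mf F$ is Noetherian (\cite[Proposition 3.7]{chenevier}). Adjoin to it $mq$ variables for the $\chi_{v,a}(\mr{Fr}_v)-1$, and write the result as a quotient of $\cO'[[X_1,\dots,X_g]]$. Put $R_\Delta=\cO'[[\Z_p^{mq}]]$, which maps onto $\cO'[\Delta_j]$ via the tame generators, and put $R=R_\Delta[[X_1,\dots,X_g]]$. The ring $R$ is independent of $j$. It acts on $\mc H_j$, it acts on $f_j$ through a map $x_j\colon R\to\cO'$, and $\rho_j$ defines a map $s_j\colon R\to B_j$ with $s_j\equiv x_j\bmod t$. Let $\mf J_j$ be the intersection of $\ker s_j$ with the annihilator of $\mc H_j$.

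We claim that there is an integer $b$ such that, for all large $j$, some $F_1,\dots,F_g\in\mf J_j$ satisfy
\begin{equation}\label{jac}
x_j\bigl(\det(\partial F_a/\partial X_{a'})\bigr)\ \text{ divides }\ p^b.
\end{equation}
Suppose not. Then along a subsequence there are primitive vectors $\nu_j\in\cO'^g$ such that the map $R\to\cO'[\epsilon]/(\epsilon^2)$, given by $X\mapsto x_j(X)+\epsilon\nu_j$ and the augmentation of $R_\Delta$, kills $\mf J_j$ modulo a power of $p$ tending to infinity. Passing to a further subsequence, these maps converge to a map $\omega$ that does not factor through $\cO'$. It kills every limit point of a sequence of elements of the $\mf J_j$. Since $x|_{\Gamma_L}$ is absolutely irreducible, the determinant defined by $\omega$ comes from a deformation $\tilde x\colon\mf F\to\GL_m(E'[\epsilon])$ of $x\circ\pi_0$.

An element $\gamma$ lies in $\ker\tilde x$ exactly when $\tr\tilde x(\gamma\gamma')=\tr\tilde x(\gamma')$ for all $\gamma'$. So $\tilde x$ kills all limit points of sequences in the $\ker\pi_j$. We may assume that lifts to $\mf F$ of the Frobenius elements and tame generators at the $2q$ places of $L$ above $Q_j$ converge. Let $\varphi,\tau$ be the limits at one of these places. Then $\tilde x(\tau)=1+\epsilon Z$ for some $Z$. It commutes with $\tilde x(\varphi)$, because $q_v\to1$ in $\Z_p$, and $x(\pi_0\varphi)$ has distinct eigenvalues. Relations (R1) and (R2) give $\tr\tilde x(\varphi^a\tau)=\tr\tilde x(\varphi^a)$ for all $a\geq0$. Hence $Z=0$.

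For each $j$, the group $\ker\pi_0$ is normally generated by $\ker\pi_j$ and the lifts of the tame generators. Working modulo each open normal subgroup of $\mf F$, we conclude that $\tilde x$ factors through $\mc G_0$. Relations (R1) and (R3) pass to the limit in the same way. So $\tilde x$ is conjugate self-dual, and by irreducibility it kills the product of the $m$ bracketed factors in (R3). At $w|p$ it therefore has a filtration on whose successive graded pieces, starting from the bottom, inertia acts by $\kappa^n,\dots,\kappa^{-n}$. Such a representation is semistable (\cite{pr}). By the theorem of Newton and Thorne, $\tilde x$ is the trivial deformation. The eigenvalue variables are then constant too, being simple roots of constant polynomials. So $\omega$ factors through $\cO'$, a contradiction. This proves \eqref{jac}.

\emph{Step 5: conclusion.} The ring $B_j[[X_1,\dots,X_g]]$ acts on the free $B_j$-module $\mc M_j=\mc H_j\otimes_{\cO'[\Delta_j]}B_j$. In this ring write $F_a=\sum_{a'}C_{aa'}(X_{a'}-s_j(X_{a'}))$. Let $\tilde f_j\in\mc H_j$ have trace $f_j$, and put
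\[
\mathbf e=\det(C_{aa'})\cdot(\tilde f_j\otimes1)\in\mc M_j.
\]
The $F_a$ kill $\mc M_j$, so Cramer's rule shows that $R$ acts on $\mathbf e$ through $s_j$. The image of $\mathbf e$ in $\mc M_j/t=\mc H_j^{\Delta_j}/p^j$ is $f_j$ times the Jacobian in \eqref{jac}. With $k=b+1$, we get
\begin{equation}\label{nonzero}
\mathbf e\notin(p^k,t)\mc M_j.
\end{equation}

Suppose that $y|_{\Gamma_L}$ is not one of the finitely many Galois representations attached to forms of trivial weight and base level. Choose a polynomial $h_0$ over $\cO'$, in the traces of finitely many elements of $\Gamma_L$, that vanishes on all of these but not on $y$. Put
\[
h=h_0\prod_{v\in Q_j}\prod_{a\ne a'}\bigl(\chi_{v,a}(\mr{Fr}_v)-q_v\chi_{v,a'}(\mr{Fr}_v)\bigr)\in R.
\]
By (R2), $h$ acts by a scalar on each automorphic representation. An Iwahori-spherical representation with no two parameters in the ratio $q_v$ is unramified. So $h$ kills $\mc H_j^{\Delta_j}$. Since $\Delta_j$ acts trivially on $B_j/(t-p)$, this says that $h\mc M_j\subset(t-p)\mc M_j$. Hence $s_j(h)^k\mathbf e\in(t-p)^k\mc M_j$.

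The value $h(y)$ of $s_j(h)$ at $t=p$ divides $p^{b'}$ for some $b'$ independent of $j$, because $\Phi_0$ has distinct eigenvalues and $q_v\to1$. Modulo $(t-p)^k$, the element $s_j(h)$ divides $h(y)^k$. So $p^{b'k^2}$ kills the image of $\mathbf e$ in $\mc M_j/(t-p)^k$, which is free over $\cO'/p^j$. Thus
\[
\mathbf e\in\bigl(p^{j-b'k^2},(t-p)^k\bigr)\mc M_j,
\]
and this contradicts \eqref{nonzero} for large $j$. So $y|_{\Gamma_L}$ comes from a form on the unitary group. Since it is irreducible, the base change of that form is cuspidal.
\end{proof}

\section{Hypergeometric families}\label{sec:hyper}

Let $K=\Q(\mu_D)$ with $D>2$, and let $f$ be a monic polynomial of degree $m$ with roots in $\mu_D\setminus\{1\}$. Let $A$ and $B$ be the companion matrices of $f$ and $(X-1)^m$. By Levelt's theorem (\cite[\S3]{bh}; the proof works over any field), a pair of invertible matrices with given coprime characteristic polynomials and with difference of rank one is absolutely irreducible and unique up to conjugacy. Write
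\[
s=B^{-1}A=1+w\otimes w^*,\qquad s_a=B^asB^{-a},\qquad \gamma_a=w^*(B^aw),\qquad d=\det A.
\]
Taking traces and determinants gives
\begin{equation}\label{gamma}
\gamma_0=d-1,\qquad\gamma_1=\tr A-m,\qquad\gamma_{-1}=-d(\tr A^{-1}-m).
\end{equation}

Let $\mathbb T=\mathbb P^1\setminus\{0,1,\infty\}$. For each place $\lambda|\ell$ of $K$, Katz constructs a lisse sheaf $\mc V_\lambda$ of rank $m$ on $\mathbb T$ over $\cO_K[1/D\ell]$, with local monodromies $B,s,A^{-1}$ at $0,1,\infty$ (\cite[Theorem 8.4.2]{esde}, \cite[\S4]{katz}). These sheaves are pure, with Frobenius traces in $K$ that are independent of $\lambda$. The fibre at $t$ is an eigenspace for $\mu_D^m$ in $H_c^{m-1}$ of the smooth variety $\{\prod_a(1-z_a^D)=t\}\subset\mathbb G_m^m$. So the fibres at a point over a number field containing $K$ form a pure weakly compatible system. As $B$ is a single unipotent Jordan block, the limit mixed Hodge structure at $0$ shows that, for every embedding, the Hodge--Tate weights are $m$ consecutive integers.

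Fix $\lambda|p$. Let $E\subset K_\lambda$ contain the coefficients of $f$, and suppose $f(1)\in\cO^\times$, so that $(A,B)$ is residually absolutely irreducible. By Levelt's theorem, the geometric monodromy representation is isomorphic to its conjugates under $\Gamma_K$, and dual to its conjugates under $\Gamma_{K^+}\setminus\Gamma_K$. By Schur's lemma, its projectivization extends canonically to
\[
\varrho\colon\pi_1(\mathbb T_{K^+})\to\Aut(\PGL_m)(\cO).
\]
On $\pi_1(\mathbb T_K)$ this is the projectivization of $\mc V_\lambda$, and its other values are outer automorphisms. We write $\varrho_t$ for its specialization at $t$. The tangential base point at $0$ gives a section $\Gamma_{K^+}\to\pi_1(\mathbb T_{K^+})$, under which $\sigma$ conjugates $B$ to $B^{\kappa(\sigma)}$.

Let $t$ be a point of $\mathbb T$ over a non-archimedean local field containing $K$, with valuation $v$. Suppose first that $v\nmid D$. For $\lambda'$ of residue characteristic different from that of $v$, inertia acts on $\mc V_{\lambda',t}$ through $B^{v(t)}$ if $v(t)>0$, through $A^{v(t)}$ if $v(t)<0$, and through a power of $s$ if $v(t)=0$. In this case we call $t$ \emph{degenerate} if $v(t)>0$. If $v|D$, we call $t$ degenerate if the monodromy operator on $\mc V_{\lambda',t}$ is regular nilpotent for some such $\lambda'$.

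\begin{lem}\label{degenerate}
Degeneracy is an open condition and is preserved by finite extensions. Degenerate points exist over some finite extension of any given local field.
\end{lem}
\begin{proof}
Only the case $v|D$ needs an argument. Choose $e$ such that $g^e$ is unipotent for all quasi-unipotent $g\in\GL_m(K_{\lambda'})$. The condition is that $(\sigma^e-1)^{m-1}\ne0$ for some $\sigma$ in inertia. This is detected modulo a power of $\lambda'$, so it is open by Krasner's lemma.

For existence, take $\lambda'|\ell'$ with $\ell'$ large, so that $e$ may be taken prime to $\ell'$. Consider the cover trivializing $\mc V_{\lambda'}\bmod\lambda'$. After a finite extension, it is given near a point above $0$ by extracting a root of $t$, whose degree is the order of $B\bmod\lambda'$. If $t$ is close to $0$ and $\ell'\nmid v(t)$, the image of inertia modulo $\lambda'$ therefore contains a conjugate of $B$.
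\end{proof}

\begin{prop}\label{fibre}
Let $L^+\supset K^+$ be totally real and Galois over $F^+$, and put $L=L^+K$. Let $t\in\mathbb T(L^+)$ be degenerate at two places of $L$ that are prime to $D$ and have different residue characteristics. Let $x\colon\Gamma_L\to\SL_m(\cO)$ be a conjugate self-dual lift of $\varrho_t|_{\Gamma_L}$. Then $x$ is automorphic after an admissible extension of $L^+$, and it has type $\St$ wherever $t$ is degenerate.
\end{prop}
\begin{proof}
We have $x=\mc V_{\lambda,t}\otimes\chi$ with $\chi^{-m}=\det\mc V_{\lambda,t}$. Since $m$ is odd, the Hodge--Tate weights of this determinant are divisible by $m$, so $\chi$ is algebraic. Hence $x$ belongs to a pure weakly compatible system with weights $-n,\dots,n$.

Every member of the system has a regular nilpotent monodromy operator at one of the two given places. A non-zero proper subrepresentation would be the kernel of a power of this operator. Its determinant, an algebraic character, would then have the wrong weight at that place. So all members are irreducible. They are conjugate self-dual because $x$ is, and the pairings are symmetric because $m$ is odd.

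By \cite[Theorem 2.1]{ptay}, an irreducible, pure, regular, totally odd, polarized weakly compatible system becomes automorphic over a CM extension that is Galois over $F^+$ and linearly disjoint from any given finite extension. This proves the first assertion. The second follows from local-global compatibility, applied first at $\lambda'$ and then at $\lambda$.
\end{proof}

For $p=2$ we must know at \emph{every} finite place whether $t$ meets $0$ or $\infty$. Theorem \ref{MB}(2) leaves one place uncontrolled, and the next result removes this defect.

\begin{prop}\label{skolem}
Let $X/L^+$ be a smooth projective geometrically connected curve, and let $t$ be a non-constant function on $X$. Let $S$ be a finite set of places containing the infinite ones, and let $\Omega_v\subset X(L^+_v)$ be non-empty and open for $v\in S$. Let $v_0,v_\infty\notin S$ be distinct places. Over an admissible extension there is a point $z$ of $X$ such that:
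\begin{itemize}
\item $z\in\Omega_v$ at all places above each $v\in S$.
\item The valuation of $t(z)$ is positive above $v_0$, negative above $v_\infty$, and zero at all other places outside $S$.
\end{itemize}
\end{prop}
\begin{proof}
It suffices to find $z$ over a finite extension split at $S$. Indeed, we may first add to $S$ all places above finitely many large primes, with the condition that $t$ be a unit there. We choose these primes so that the Frobenius elements meet every conjugacy class of the Galois group of the field to be avoided. The Galois closure over $F^+$ is then admissible.

Let $C_0$ and $C_\infty$ be the divisors of zeros and poles of $t$, each of degree $\delta$, and put $C=C_0+C_\infty$. Shrink the $\Omega_v$ so that they avoid $C$. For large $e$, let $U_e\subset\mr{Jac}(X)(L^+_v)$ be the set of classes $D_v-eC$, where $D_v$ is a sum of distinct points of $\Omega_v$. This set is open, because the Abel--Jacobi map is smooth. Moving one divisor in its linear system shows that $U_e+U_{e'}\subset U_{e+e'}$. In a compact group the multiples of any element accumulate at $0$, so $0\in U_{ke}$ for some $k$. Thus for one large $e$ and all $v\in S$ there are functions $g_v$ over $L^+_v$ with divisor of the form $D_v-eC$.

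Put $V_0=H^0(X,eC-C_\infty)$ and $V_\infty=H^0(X,eC-C_0)$. By Riemann--Roch, $H^0(X,eC)=V_0+V_\infty$. Write $g_v=g_{v,0}+g_{v,\infty}$ accordingly. For $g\in H^0(X,eC)$, the norm of $g$ down to the $t$-line is a Laurent polynomial
\[
\mr{Nm}(g)=a_\infty(g)t^{e\delta}+\dots+a_0(g)t^{-e\delta}.
\]
Here $a_\infty(g)$ depends only on $g\bmod V_0$, and $a_0(g)$ only on $g\bmod V_\infty$. Let $R$ be the ring of elements integral outside $S\cup\{v_0,v_\infty\}$. Choose bases of $V_\infty$ and $V_0$ that are integral over $R[t^{\pm1}]$ and contain $t^e$ and $t^{-e}$ respectively. The coefficients of the norm are polynomials over $R$ in the resulting coordinates.

Apply Theorem \ref{MB}(2) to the open subscheme of the affine space $V_\infty$ where $a_\infty$ is invertible, which has the $R$-point $t^e$. Leaving $v_\infty$ uncontrolled, we get an integral point $g_\infty$ that is close to $g_{v,\infty}$ above $v\in S$ and close to $t^e$ above $v_0$. In the same way, leaving $v_0$ uncontrolled, we get $g_0$ with $a_0(g_0)$ a unit, close to $g_{v,0}$ above $S$ and close to $t^{-e}$ above $v_\infty$.

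The rank of the group of $\{v_0,v_\infty\}$-units exceeds the number of infinite places, so this group is not discrete in $\prod_{v\in S}(L_v^+)^\times$. By the product formula, it contains elements $u$ close to $1$ at $S$ with $|u|_{v_0}$ arbitrarily large and $|u|_{v_\infty}$ arbitrarily small. Put $g=ug_\infty+g_0$, and let $z$ be a zero of $g$.

Above $v\in S$, the function $g$ is close to $g_v$, so its zeros are simple and lie in $\Omega_v$. Outside $S\cup\{v_0,v_\infty\}$, the polynomial $\mr{Nm}(g)$ is integral with unit extreme coefficients, so $t(z)$ is a unit. Above $v_0$, the polynomial $u^{-\delta}\mr{Nm}(g)$ is close to $t^{e\delta}$, so $|t(z)|<1$. Above $v_\infty$, $\mr{Nm}(g)$ is close to $t^{-e\delta}$, so $|t(z)|>1$.
\end{proof}

\section{Potential automorphy of mod $p$ representations}\label{sec:main}

Let $\bar r$, $F^{\mr{avoid}}$ and $\Sigma$ be as in Theorem \ref{main}, and put $\bar\rho=P(\bar r)$. We may assume that $F^{\mr{avoid}}$ is Galois over $\Q$. The substance of the theorem is the following.

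\begin{prop}\label{orth}
There are a finite totally real Galois extension $L^+/F^+$, linearly disjoint from $F^{\mr{avoid}}$, and a lift $y\colon\Gamma_{L^+}\to G(\bZp)$ of $\bar\rho|_{\Gamma_{L^+}}$, such that $\std(y)$ is irreducible, automorphic, and of type $\St$ above $\Sigma$.
\end{prop}

\subsection{The case $p>2$}
Choose a finite field $\F_1$ such that $\bar\rho$ takes values in $G(\F_1)$ and each $\bar\rho(c_v)$ is $G(\F_1)$-conjugate to $\rho^\vee(-1)$. This is possible because $\bar r$ is odd. For large $b$, Zsigmondy's theorem gives a prime $\ell$, unramified in $F^{\mr{avoid}}$, modulo which $p$ has order $4b[\F_1:\F_p]$. Let $\zeta$ have order $\ell$, and put $\eta=\zeta+\zeta^{-1}$ and $\cO=\Z_p[\eta]$. Then $[\F:\F_1]=2b$, so $G(\F_1)$ lies in the kernel $\Omega_m(\F)$ of the spinor norm. Take $D=2\ell$ and
\[
f=(X+1)^{m-2}(X^2-\eta X+1).
\]
The field $L^+=F^+K^+$ is linearly disjoint from $F^{\mr{avoid}}$ over $F^+$.

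By Levelt's theorem the pair $(A,B)$ is self-dual. It therefore preserves a bilinear form, which is symmetric as $m$ is odd, and which can be scaled to be unimodular by residual irreducibility. The group of projective similitudes of this form is $G$. As in \S\ref{sec:hyper}, we obtain $\varrho'\colon\pi_1(\mathbb T_{K^+})\to G(\cO)$, agreeing with $\varrho$ on $\pi_1(\mathbb T_K)$. Let $\Delta\subset G(\F)$ be its residual geometric monodromy group.

\begin{lem}\label{oddmono}
If $b$ is large, then $\Delta\supset\Omega_m(\F)$, and $\varrho'\bmod p$ takes values in $\Delta$.
\end{lem}
\begin{proof}
We work modulo $p$. The $s_a$ are reflections, and $\gamma_1=\gamma_{-1}=\eta-2m+2\ne0$ by \eqref{gamma}. Since $(A,B)$ is absolutely irreducible, the vectors $B^aw$ span, and the forms $w^*B^{-a}$ have no common kernel. A non-zero subspace stable under all $s_a$ thus contains one $B^aw$, hence all of them. So the $s_a$ generate an absolutely irreducible group $\mc R$. Its order tends to infinity with $b$, as $\tr(s_0s_1)=m-4+\gamma_1^2$ has large degree over $\F_p$.

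We use the classification of finite reflection groups in odd characteristic (\cite{wagner}, \cite{zs}). It implies that an absolutely irreducible finite subgroup of $\mr O_m(\bFp)$ generated by reflections either has order bounded in terms of $m$, or is conjugate to a group between $\Omega_m(\F_0)$ and $\mr O_m(\F_0)$ for some finite field $\F_0$. The element $-A$ normalizes $\mc R$, so it lies in the corresponding $\SO_m(\F_0)$. Taking its trace gives $\eta\in\F_0$. Hence $\F_0=\F$ and $\Delta\supset\Omega_m(\F)$.

Under the tangential section, $\sigma$ conjugates the regular unipotent element $B$ to $B^{\kappa(\sigma)}$. So $\varrho'(\sigma)$ lies in the Borel subgroup containing $B$, with torus part $\rho^\vee(\kappa(\sigma))$. This torus part is defined over $\F_p$, so $\varrho'(\sigma)\in\Omega_m(\F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orth} for $p>2$]
Let $\pi_1(\mathbb T_{L^+})$ act on the set $\Delta$ by $h\mapsto\varrho'(\gamma)h\bar\rho(\gamma)^{-1}$. This defines a geometrically connected finite \'etale cover $X\to\mathbb T_{L^+}$. A point of $X$ above $t$ conjugates $\varrho'_t\bmod p$ to $\bar\rho$. For real $t\in(0,1)$, complex conjugation acts as it does at the tangential base point. It is thus an involution in a Borel subgroup with torus part $\rho^\vee(-1)$, and so it is $\Delta$-conjugate to $\bar\rho(c_v)$. Hence $X$ has points at every real place.

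Add to $\Sigma$ two places prime to $D$ of different residue characteristics. By Lemma \ref{degenerate} and two applications of Theorem \ref{MB}(1), after an admissible extension $X$ has a point whose coordinate $t$ is degenerate at all places above $\Sigma$. A conjugate $y$ of $\varrho'_t$ lifts $\bar\rho$. We conclude by Proposition \ref{fibre} and descent from $L$ to $L^+$.
\end{proof}

\subsection{The case $p=2$}\label{sec:two}
Let $\bar\rho$ take values in $G(\F_1)$. By Zsigmondy's theorem there are distinct primes $\ell_1,\ell_2>n^2+3$, unramified in $F^{\mr{avoid}}$, such that the order of $2$ is divisible by $[\F_1:\F_2]$ modulo $\ell_1$ and is odd modulo $\ell_2$. Let $\zeta$ have order $\ell_1\ell_2$, and put $D=4\ell_1\ell_2$. Then $\cO=\Z_2[\mu_D]=W[i]$ has residue field $\F=\F_2(\zeta)\supset\F_1$. As $-1$ is not a power of $2$ modulo $\ell_1\ell_2$, we have $\F=\F_2(\zeta'+\zeta'^{-1})$ for every $\zeta'$ of order $\ell_1\ell_2$. Every subfield of $K^+$ other than $\Q$ ramifies at $\ell_1$ or $\ell_2$, so $F^+K^+$ is linearly disjoint from $F^{\mr{avoid}}$ over $F^+$. We take
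\[
f=(X-i\zeta)f_1,\qquad f_1=(X-\zeta)^3(X+\zeta)\prod_{a=2}^{n-1}(X^2-\zeta^{2a}).
\]
The unipotent part of $A$ has Jordan type $(3,1,\dots,1)$. We have $d=\pm i\zeta^{n^2-n+3}$, so $d-1$ is a unit, and $s$ is diagonalizable over $\cO$ and of finite order. With the notation of \S\ref{sec:close}, let $\bar H\supset\bar H^0$ be the images of $H(\cO)$ and $\SL(\Lambda)(\cO)$ in $\Aut(\PGL_m)(\cO)$.

\begin{lem}\label{twomono}
After conjugation, $\varrho$ takes values in $\bar H$, and its geometric monodromy group is $\bar H^0$.
\end{lem}
\begin{proof}
Let $\mc R$ be the closure of $\langle A,B\rangle$. Modulo $\varpi$, formula \eqref{gamma} gives
\[
\gamma_1\gamma_{-1}=d(\zeta+\zeta^{-1}),\qquad\gamma_0^2=d(d+d^{-1}).
\]
The first quantity is non-zero, and it differs from the second by our choice of $\ell_1$ and $\ell_2$. So $\langle s_0,s_1\rangle$ acts absolutely irreducibly on the plane spanned by $w$ and $Bw$, and trivially on a complement. It is generated by two elements of odd order, so its projective image is not dihedral. Since $d+d^{-1}$ generates $\F$, Dickson's theorem shows that it contains $\SL_2(\F)$.

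The $B$-conjugates of this $\SL_2(\F)$ generate an irreducible group, by the argument of Lemma \ref{oddmono}. By McLaughlin's theorem (\cite{mcl}), for $\F\ne\F_2$ an irreducible subgroup of $\SL_m(\F)$ generated by full root groups of transvections is $\SL_m(\F)$ or a symplectic group. As $m$ is odd, $\mc R\bmod\varpi$ contains $\SL_m(\F)$.

In a suitable basis, $s^{\ell_1\ell_2}=\mr{diag}(\pm i,1,\dots,1)$, and $\pm i-1$ is a uniformizer. Its commutators with lifts of elementary matrices give all $1+\varpi aE_{12}$ modulo $\varpi^2$. Their conjugates fill out the first congruence quotient $\mf{sl}_m(\F)$. This Lie algebra is perfect, so commutators give all the higher congruence quotients. Thus $\mc R\supset\SL_m(\cO)$. Since $d$ is an $m$-th power, the image of $\mc R$ is $\bar H^0$.

For $\sigma\in\Gamma_K$ acting through the tangential section, a lift of $\varrho(\sigma)$ has eigenvalues $u\kappa(\sigma)^a$ with $|a|\le n$, so its determinant is an $m$-th power. Thus $\varrho(\pi_1(\mathbb T_K))=\bar H^0$. The quotient $\Aut(\PGL_m)(\cO)/\bar H^0$ is $(\cO^\times/\cO^{\times m})\rtimes\{1,\jmath\}$, where $\jmath$ acts by inversion on a group of odd order. The image of $\varrho$ in it has order two, and so is conjugate to $\{1,\jmath\}$.
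\end{proof}

We turn to the real places. An outer involution in $\Aut(\PGL_m)(\cO)$ is the inverse adjoint for a unimodular symmetric bilinear form $b$, unique up to a unit. Call the involution \emph{standard} if $b$ is split over $E$ and there is a unit $u$ with $b(z,z)\in uW+2\cO$ for all $z$. Note that $W+2\cO$ is the set of squares modulo $2\cO$, so it is enough to check the last condition on a basis.

\begin{lem}\label{real}
\begin{enumerate}
\item Any two standard involutions in $\bar H$ are $\bar H^0$-conjugate.
\item At any real place of $K^+$, and for $t<0$, the involution $\varrho_t(c_v)$ is standard.
\item Every $\bar g\in G(\F)$ with $\bar g^2=1$ lifts to an odd involution $g\in G(\cO)$ such that $g\jmath$ is standard.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In the expansion of $\det b$ modulo $2$, only involutive permutations contribute. Each contributes a square times an odd number of diagonal entries, so $\det b\in uW+2\cO$. Some $b(z,z)$ is a unit, since the rank is odd. So the norm group of $b$, generated by $2\cO$ and the values $b(z,z)$, is $(\det b)W+2\cO$. Scale two such forms to have the same determinant modulo squares. They are then unimodular lattices in the same quadratic space with the same norm group, hence isometric by \cite[93:16]{omeara}. So the involutions are conjugate by an element of $\PGL_m(\cO)$. Its class in $\cO^\times/\cO^{\times m}$ is fixed by inversion, and is therefore trivial.

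(2) A change of real place replaces $f$ by a Galois conjugate, which has the same shape. Complex conjugation at $t<0$ inverts the obvious loops around $0$ and $\infty$. So $A$ and $B$ are self-adjoint for $b$ up to scalars, and their eigenvalues show that the scalars are $1$. The image of $(B-1)^{n+1}$ is then isotropic of dimension $n$, so $b$ is split.

After scaling $b$, we have $A-B=z\otimes b(z,\cdot)$, where $z$ generates the lattice over $\cO[B]$. Therefore
\[
1-\sum_{a\ge0}b(z,B^az)X^{-a-1}=\frac{f(X)}{(X-1)^m}=\Bigl(1+\frac{1-i\zeta}{X-1}\Bigr)\frac{f_1(X)}{(X-1)^{2n}}.
\]
Modulo $2$, the last factor is a power series in $X^{-2}$ with coefficients in $W$. Comparing odd powers of $X$ gives $b(B^az,B^az)\in(1-i\zeta)W+2\cO$ for all $a$.

(3) The action on $\F^m/\F e_0$ identifies $G(\F)$ with $\mr{Sp}_{2n}(\F)$. By the classification of involutions in this group (\cite{as}), $\bar g$ is conjugate to a sum of blocks of three kinds: the identity of a plane $\langle e_a,e_{-a}\rangle$, the swap $e_a\leftrightarrow e_{-a}$, and the double swap $e_{\pm a}\leftrightarrow e_{\pm a'}$. Lift them respectively by $\pm1$, by $e_{\pm a}\mapsto i^{\pm1}e_{\mp a}$, and by the same double swap. Let $g$ act on $e_0$ by the sign that makes $\det g=1$, and choose the signs on the identity planes so that $\tr g=\pm1$. Then $g$ is an odd involution lifting $\bar g$.

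The form attached to $g\jmath$ is $b=\beta(\cdot,g\,\cdot)$. On the given basis of $\Lambda$ its diagonal entries are $0$ or $\pm i$, since $2/\varpi^2=-i$. Over $E$ it is obtained from $\beta$ by changing the sign on one eigenspace of $g$. It is therefore split, because $-1$ is a square.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orth} for $p=2$]
Enlarge $\Sigma$ to contain the places dividing $D$, and two places prime to $D$ of different residue characteristics. Apply Theorem \ref{lifting} over $F^+K^+$, with $\Sigma_\St=\Sigma$, with $\Sigma_\sh$ consisting of one further place, and with the involutions of Lemma \ref{real}(3). We obtain a field $L^+$ and a lift $y$. Put $L=L^+K$. Let $\Sigma'$ be the set of finite places of $L^+$, not above $\Sigma$, that lie above $\Sigma_\sh$ or ramify in $y$.

The group $U=(y,\kappa)(\Gamma_L)$ is open, because $y(\Gamma_L)$ has open commutator subgroup. Put $N=N(U)$ as in Theorem \ref{close}. We choose all further admissible extensions so as to preserve $U$.

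Let $\pi_1(\mathbb T_{L^+})$ act on the image of $\bar H^0$ in $\PGL_m(\cO/2^N)$ by $h\mapsto\varrho(\gamma)hy^\sharp(\gamma)^{-1}$. By Lemma \ref{twomono} this defines a geometrically connected cover $X\to\mathbb T_{L^+}$. By Lemma \ref{real} it has points at every real place. After an admissible extension, it also has a local point with $t$ degenerate at each place above $\Sigma$, and a local point with $v(t)<0$ at each place above $\Sigma'$.

Choose a place $v_0\nmid D$ above $\Sigma$ and a place $v_\infty$ above $\Sigma'$. Apply Proposition \ref{skolem} to the compactification of $X$, with $S$ consisting of the real places and the remaining places above $\Sigma\cup\Sigma'$. After an admissible extension we get a point of $X$ whose coordinate $t$ is degenerate above $\Sigma$, has negative valuation above $\Sigma'$, and is a unit elsewhere.

After conjugation, $\varrho_t$ agrees modulo $2^N$ with the image of $y^\sharp$. The map $H\to\Aut(\PGL_m)$ is \'etale because $m$ is odd, so $\varrho_t$ lifts uniquely to $x\colon\Gamma_{L^+}\to H(\cO)$ with $x\equiv y^\sharp\bmod2^N$. By Proposition \ref{fibre}, $x|_{\Gamma_L}$ is automorphic after one more admissible extension, and it has type $\St$ above $\Sigma$. Above $\Sigma'$ its inertial monodromy is given by a non-zero power of $A$, so it has type $\sh$. At the other finite places it is given by a power of $s$, so $x$ has type $\ur$. These are also the types of $y$. Theorem \ref{close} shows that $y|_{\Gamma_L}$ is automorphic, and we descend to $L^+$.
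\end{proof}

\subsection{From $\SO_{2n+1}$ to $\GSpin_{2n+1}$}
The last step is that of Patrikis and Tang.

\begin{proof}[Proof of Theorem \ref{main}]
Take $L^+$ and $y$ from Proposition \ref{orth}, and write $\std(y)\cong r_{\Pi,\iota}$. Then $\Pi$ is self-dual and cuspidal, with trivial central character and with the infinitesimal character of the trivial representation. It is a twist of the Steinberg representation above $\Sigma$. We apply \cite[Propositions 4.5 and 4.6]{pt}, whose proofs use only these properties of $\Pi$. They show that $\Pi$ is the transfer of a cuspidal representation of $\mr{Sp}_{2n}(\mathbb A_{L^+})$, which extends to a cuspidal representation $\tilde\pi$ of $\GSp_{2n}(\mathbb A_{L^+})$ that is L-cohomological and a twist of the Steinberg representation above $\Sigma$.

By \cite[Theorem A(i)]{ks}, $\std(r_{\tilde\pi,\iota})\cong\std(y)$. This representation is irreducible of odd dimension, so after conjugating $r_{\tilde\pi,\iota}$ we have $P(r_{\tilde\pi,\iota})=y$. The Clifford norm of $r_{\tilde\pi,\iota}$ takes unit values, and the map $\GSpin_m\to G\times\mathbb G_m$ given by $P$ and the Clifford norm is finite. So $r_{\tilde\pi,\iota}$ takes values in $\GSpin_m(\bZp)$.

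Its reduction has the same projection to $G$ as $\bar r|_{\Gamma_{L^+}}$, so the two differ by a character $\bar\chi\colon\Gamma_{L^+}\to\bFp^\times$. We twist $\tilde\pi$ by the finite-order Hecke character attached to the Teichm\"uller lift of $\bar\chi$. This preserves the conditions at infinity and above $\Sigma$, and it makes the reduction equal to $\bar r|_{\Gamma_{L^+}}$.
\end{proof}

\end{document}
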